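\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\partial}
\newcommand{\tf}{\tilde f}
\DeclareMathOperator{\Sat}{Sat}

\title{Generic Structural Stability for Riemann Solutions to $n\times n$ Systems of Conservation Laws without Genuine Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove generic structural stability for Riemann solutions to strictly hyperbolic $n\times n$ systems of conservation laws, without genuine nonlinearity, smallness of the data, or a regular manifold assumption on the Hugoniot loci. For almost every smooth flux, and for all pairs of left and right states outside a set of Hausdorff dimension $2n-1$, every admissible solution of bounded variation has finitely many waves. Its pattern of shocks, rarefactions and composite waves persists under perturbations of the states and $C^2$ perturbations of the flux, and no new solution appears within given bounds on the range and the total variation. Admissibility may be taken in the sense of Lax or of Liu. If each field is genuinely nonlinear or linearly degenerate, we obtain the corresponding result for classical solutions, for every $C^2$ flux and almost every pair of states. Examples show that in the general theorem one can neither allow every flux, nor lower the dimension $2n-1$, nor drop the bound on the total variation. We apply the results to the nonconvex $p$-system and to the Euler equations.
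\end{abstract}

\section{Introduction}

The subject of this paper is the Riemann problem with large data. We ask whether, for a typical problem, the pattern of waves survives small errors in the flux and in the two states. The question arises whenever a flux is tabulated, interpolated or fitted. The known genericity theorems require genuine nonlinearity, which fails for nonconvex equations of state \cite{Wendroff} and appears to fail for the particle-laden films studied in \cite{TB1}. Without it, a single family carries composite waves, in which rarefactions alternate with sonic shocks, and the number of waves is not known in advance.

The closest earlier work is that of Tan and Bertozzi. In \cite{TB1} they proved that, for almost every pair of states, a unique double-wave solution of a $2\times2$ system is structurally stable. They assumed strict hyperbolicity, genuine nonlinearity, a graph condition on the flux, and a \emph{regular manifold assumption}, which says that no Hugoniot locus has a singular point other than its base state. In \cite{TB2} they removed the graph condition and treated $n$-wave solutions of $n\times n$ systems, keeping the other three assumptions. The removal of genuine nonlinearity by way of Liu's entropy condition is raised as an open direction in \cite{TB1}. From these papers we take the overall plan, which combines an implicit function theorem along the chain of waves with a theorem of Sard type.

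Structural stability for two conservation laws, including composite waves, was studied earlier by Furtado \cite{Furtado} and by Schecter, Marchesin and Plohr \cite{SMP}. The latter give nondegeneracy conditions under which a given solution is stable, with admissibility defined by viscous profiles. The wave manifold of \cite{IMPP} provides a global setting for such questions, and we use its blow-up of the trivial shocks. For small data, composite waves were constructed by Liu \cite{Liu74,Liu75} and by Iguchi and LeFloch \cite{IL}. Glass and LeFloch \cite{GL} proved that a finite type condition on the flux is Baire generic and yields finitely many waves for small data. Our condition (N1) below is a form of theirs. The structure of general self-similar solutions is analyzed in \cite[Chapter 9]{Dafermos} and \cite{PSM}.

We consider the problem
\begin{equation}\label{eq:RP}
u_t+f(u)_x=0,\qquad u(x,0)=\begin{cases}u_l&\text{for }x<0,\\ u_r&\text{for }x>0,\end{cases}
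\end{equation}
where $u_l,u_r$ lie in an open set $U\subset\R^n$, $n\ge2$, and $f\in C^2(U;\R^n)$ is \textbf{strictly hyperbolic}: the matrix $A=Df$ has real eigenvalues $\lambda_1<\dots<\lambda_n$. We prove two results.
\begin{enumerate}[(i)]
\item For \textbf{almost every smooth flux}, the problem is structurally stable for all data outside a set of dimension $2n-1$ (Theorem \ref{thm:main}). There is no other assumption on the system, and composite waves of any length are allowed.
\item For \textbf{every $C^2$ flux} whose fields are genuinely nonlinear or linearly degenerate, the classical solutions are structurally stable for almost all data (Theorem \ref{thm:classical}). This removes the regular manifold assumption from \cite{TB1,TB2} and admits contact discontinuities.
\end{enumerate}
In both cases the conclusion concerns the whole set of solutions. Each solution persists, and no solution of any wave pattern is created within given bounds. We do not assume uniqueness, and we do not assert existence, since both can fail for large data.

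The main idea is to count dimensions outward from a degeneracy. We show that crossing a group of waves, in either direction, costs one real parameter, however degenerate the group is. Starting at a degenerate point of a solution and moving out to $u_l$ and $u_r$ then reaches only a $(2n-1)$-dimensional set of data. The relevant geometry is that of the lines $\xi\mapsto(\xi,f(u)-\xi u)$ and their focal hypersurfaces, which were associated with conservation laws by Agafonov and Ferapontov \cite{AF}.

Section \ref{sec:prelim} fixes the terminology and Section \ref{sec:main} states the theorems. Section \ref{sec:IFT} shows that a transversality property implies structural stability. Sections \ref{sec:count} and \ref{sec:flux} show that this property is generic, and Section \ref{sec:classical} proves (ii). Section \ref{sec:apps} contains the applications, Section \ref{sec:examples} the examples, and Section \ref{sec:future} some open questions. Three technical lemmas are proved in the appendices.

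\section{Preliminaries}\label{sec:prelim}

Throughout, ``smooth'' means $C^\infty$ and $\dim$ denotes Hausdorff dimension. Let $r_k,l_k$ be right and left eigenvectors with $|r_k|=1$ and $l_k\cdot r_k=1$. They are locally $C^1$ and are defined up to a common sign. Put
\[
\p_k=r_k\cdot\nabla,\qquad \mu_k=\p_k\lambda_k=l_k\cdot D^2f(r_k,r_k).
\]
The $k$-th field is \textbf{genuinely nonlinear} if $\mu_k$ never vanishes, and \textbf{linearly degenerate} if $\mu_k\equiv0$.

\subsection{Shocks}
Write $g_s(u)=f(u)-su$. The Rankine--Hugoniot condition for a jump $(u_-,u_+,s)$ says that $u_+$ lies in the \textbf{fiber}
\[
\F(u_-,s)=\{v\in U: g_s(v)=g_s(u_-)\}.
\]
A state $v$ is \textbf{sonic} at speed $s$ if $s=\lambda_j(v)$ for some $j$. In that case $l(v)$, $r(v)$ and $\mu(v)$ refer to this family, and $v$ is a \textbf{fold} if $\mu(v)\ne0$. A sonic point of $\F(u,s)$ is a point of it that is sonic at speed $s$. A state $z$ is \textbf{double sonic} in the family $k$ if $\F(z,\lambda_k(z))$ contains a sonic point other than $z$.

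A state $c$ is \textbf{regular} if $0$ is a regular value of $(v,s)\mapsto g_s(v)-g_s(c)$ on $\{v\neq c\}$. The derivative of this map is $(A(v)-s\mid c-v)$, so $c$ is regular exactly when
\begin{equation}\label{eq:regular}
l(v)\cdot(v-c)\neq0\quad\text{for every $s$ and every sonic point $v\ne c$ of $\F(c,s)$.}
\end{equation}
Otherwise $c$ is \textbf{singular}. The regular manifold assumption of \cite{TB1,TB2} says that all states are regular.

A jump is \textbf{Lax-admissible} if
\begin{equation}\label{eq:Lax}
\lambda_k(u_-)\ge s\ge\lambda_k(u_+)\quad\text{for some }k.
\end{equation}
Equality must be allowed here in order to have composite waves. A jump is \textbf{Liu-admissible} if, in addition, $(u_-,s)$ and $(u_+,s)$ lie in a compact connected subset of
\begin{equation}\label{eq:Liu}
\{(v,\sigma)\in U\times\R:\ g_\sigma(v)=g_\sigma(u_-),\ \sigma\ge s\}.
\end{equation}
When $u_-$ is regular, this is the usual requirement \cite{Liu74,Liu75} that $u_+$ be reached along a Hugoniot branch issuing from $u_-$ on which the speed is at least $s$; see Appendix \ref{app:Liu}. The formulation \eqref{eq:Liu} also makes sense when the locus bifurcates.

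\subsection{Rarefactions and Riemann solutions}
A \textbf{$k$-rarefaction} is a continuous function $u(\xi)$ on an interval that traces an arc of an integral curve of $r_k$ and satisfies $\lambda_k(u(\xi))=\xi$.

A \textbf{solution} of \eqref{eq:RP} is a function $u:\R\to U$ of bounded variation, with range relatively compact in $U$, equal to $u_l$ for $\xi\ll0$ and to $u_r$ for $\xi\gg0$, such that $u(x/t)$ is a weak solution. The last requirement means that
\begin{equation}\label{eq:w}
w(\xi):=g_\xi(u(\xi))\quad\text{satisfies}\quad w'=-u
\end{equation}
in the sense of distributions. Thus $w$ is Lipschitz, and both limits $u(\xi\pm)$ lie in $\{g_\xi=w(\xi)\}$, which we call the \textbf{fiber at $\xi$}. We identify functions that agree almost everywhere. A solution is Lax- or Liu-admissible if all its jumps are.

Let $\Sigma$ be the complement of the open set on which $u$ is locally constant. The connected components of $\Sigma$ are the \textbf{wave groups} of $u$. A \textbf{fan} is a solution with at most $n$ wave groups.

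\begin{lemma}\label{lem:basic}
Let $u$ be a solution.
\begin{enumerate}[(a)]
\item If $u(\xi_0+)$ is not sonic at speed $\xi_0$, then $u$ is constant to the right of $\xi_0$ on some interval, and similarly on the left. If $u(\xi)$ is sonic at speed $\xi$ for almost every $\xi$ in an interval, then that interval lies in $\Sigma$.
\item If $u$ is Lax-admissible, then $u$ is a fan.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:basic}. By (a), on a wave group $[a,b]$ with $a<b$, all one-sided limits taken from within the group are sonic.

A solution has \textbf{finitely many waves} if it consists of finitely many constant sectors, rarefactions and jumps. Its \textbf{wave type} is the list of these from left to right, with the family of each rarefaction and the signs of all $\lambda_j(u_\pm)-s$ at each jump. Its \textbf{wave list} is the vector formed by $u_l$ and by the end states and end speeds of all its waves.

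Suppose that every field is genuinely nonlinear or linearly degenerate. A \textbf{classical solution} \cite{Lax} consists of states $c_0=u_l,c_1,\dots,c_n=u_r$, where $c_{k-1}$ and $c_k$ are equal or are joined by a $k$-wave, and the speeds are nondecreasing from left to right. For a genuinely nonlinear field, a $k$-wave is a $k$-rarefaction or a jump with
\begin{equation}\label{eq:strict}
\lambda_k(c_{k-1})>s>\lambda_k(c_k),\qquad \lambda_{k-1}(c_{k-1})<s<\lambda_{k+1}(c_k),
\end{equation}
where inequalities involving $\lambda_0$ or $\lambda_{n+1}$ are omitted. For a linearly degenerate field it is a contact discontinuity along an arc of an integral curve of $r_k$. On such an arc $\lambda_k$ and $f-\lambda_ku$ are constant. We regard the arc as part of the wave, so its length counts toward the total variation and is recorded in the wave list.

We say that a solution \textbf{lies in} a set $K$ if its values do, together with the arcs of its contacts if it is classical, and the states in some choice of the connected sets in \eqref{eq:Liu} if Liu's condition is imposed.

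\section{Main Theorems}\label{sec:main}

We consider four classes of solutions: fans, Lax-admissible solutions, Liu-admissible solutions, and classical solutions.

\begin{definition}\label{def:SS}
Problem \eqref{eq:RP} is \textbf{structurally stable} in a class if the following holds for all $M>0$, all compact $K$, and all open $V$ with $K\subset V\Subset U$. The set $\mathcal S(K,M)$ of solutions in the class that lie in $K$ and have total variation at most $M$ is finite, possibly empty, and its members have finitely many waves. Moreover, there are $\varepsilon,C>0$ such that whenever
\[
\delta:=\|\tf-f\|_{C^2(\overline V)}+|\tilde u_l-u_l|+|\tilde u_r-u_r|<\varepsilon,
\]
the perturbed problem $(\tf,\tilde u_l,\tilde u_r)$ has these properties.
\begin{enumerate}[(a)]
\item Each $u\in\mathcal S(K,M)$ has a \textbf{continuation}: a solution of the perturbed problem in the same class, lying in $V$, with the same wave type as $u$ and with wave list within $C\delta$ of that of $u$.
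\item Every solution of the perturbed problem in the class that lies in $K$ and has total variation at most $M$ is one of these continuations.
\end{enumerate}
For classical solutions, we require the linearly degenerate fields of $f$ to be linearly degenerate for $\tf$.
\end{definition}

In particular, uniqueness within the bounds $(K,M)$ is preserved. For classical solutions of a genuinely nonlinear system the bound $M$ is redundant, since a $k$-rarefaction in $K$ has length at most $\operatorname{osc}_K\lambda_k/\min_K|\mu_k|$.

\begin{definition}\label{def:ord}
A fan is \textbf{ordinary} if the following hold.
\begin{enumerate}[label=(O\arabic*)]
\item It has finitely many waves and exactly $n$ groups $[a_i,b_i]$.
\item If $a_i=b_i$, the fiber at $a_i$ has no sonic point.
\item If $a_i<b_i$, all sonic points of the fiber at $\xi\in[a_i,b_i]$ are folds. There is exactly one for $\xi=a_i$ and for $\xi=b_i$. Otherwise there are at most two, and if there are two, both are regular states.
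\item The left state of every jump is regular.
\end{enumerate}
By Lemma \ref{lem:param} below, the nearby solutions of the same wave type are parametrized by $u_l$ and $b=(b_1,\dots,b_n)$. An ordinary fan is \textbf{transversal} if the matrix $\p u_r/\p b$ is invertible. The data $(u_l,u_r)$ have the \textbf{transversality property} if every fan with these data is ordinary and transversal.
\end{definition}

\begin{theorem}[Structural Stability]\label{thm:SS}
Let $f\in C^2$ be strictly hyperbolic. If $(u_l,u_r)$ have the transversality property, then \eqref{eq:RP} is structurally stable in the classes of fans, of Lax-admissible solutions, and of Liu-admissible solutions.
\end{theorem}

Next we describe the fluxes for which we can show that this property is generic. Let $Z$ be the set of states $z$ for which one of the following holds for some $k$:
\begin{enumerate}[label=(Z\arabic*)]
\item $\mu_k(z)=\p_k\mu_k(z)=0$;
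\item $z$ is double sonic in the family $k$, and $\mu_k(z)=0$;
\item $\F(z,\lambda_k(z))$ contains at least three sonic points;
\item $z$ is double sonic in the family $k$, and $z$ is singular.
\end{enumerate}

\begin{definition}\label{def:ND}
A smooth strictly hyperbolic flux is \textbf{nondegenerate} if the following hold.
\begin{enumerate}[label=(N\arabic*)]
\item For every $u$ and $k$, there is $m\ge1$ with $\p_k^m\lambda_k(u)\neq0$.
\item Let $u(\xi)$ be a constant or a smooth rarefaction, and let $v(\xi)$ be a smooth curve with $v(\xi_0)\ne u(\xi_0)$. Then, for each $j$, the function
\begin{equation}\label{eq:N2}
\xi\mapsto\big(g_\xi(v(\xi))-g_\xi(u(\xi)),\ \lambda_j(v(\xi))-\xi\big)
\end{equation}
does not vanish to infinite order at $\xi_0$.
\item $\dim Z\le n-2$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:N2}
If \eqref{eq:N2} and its first derivative vanish at $\xi_0$, then at that speed
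\begin{equation}\label{eq:vprime}
v'\neq0,\qquad (A(v)-\xi_0)v'=v-u,
\end{equation}
because $(A(u)-\xi)u'=0$. Hence $l(v)\cdot(v-u)=0$, and $u(\xi_0)$ is singular. So (N2) is automatic under the regular manifold assumption.
\end{remark}

\begin{theorem}[Transversality is Generic]\label{thm:data}
If $f$ is nondegenerate, then the data without the transversality property form a subset of $U^2$ of dimension at most $2n-1$.
\end{theorem}

For an arbitrary $f\in C^\infty(U;\R^n)$, let $U_f$ be the open set on which $f$ is strictly hyperbolic. Let $\mathcal P$ be the finite-dimensional space of polynomial maps $\R^n\to\R^n$ of degree at most $3n+8$.

\begin{theorem}[Nondegeneracy is Generic]\label{thm:flux}
There is a residual set $\mathcal G\subset C^\infty(U;\R^n)$ such that every $f\in\mathcal G$ is nondegenerate on $U_f$. Moreover, for every $f\in C^\infty(U;\R^n)$, we have $f+p\in\mathcal G$ for Lebesgue almost every $p\in\mathcal P$.
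\end{theorem}

The second statement is what we mean by ``almost every flux''; it is prevalence in the sense of \cite{HSY}. Together, the three theorems give our main result.

\begin{theorem}[Generic Structural Stability]\label{thm:main}
Let $f\in\mathcal G$, and take $U_f$ as the state space. For all $(u_l,u_r)$ outside a set of dimension at most $2n-1$, and in particular for almost all $(u_l,u_r)$, problem \eqref{eq:RP} is structurally stable in the classes of fans, of Lax-admissible solutions, and of Liu-admissible solutions. The same holds for every nondegenerate flux.
\end{theorem}

For classical solutions, the flux need not be generic.

\begin{theorem}[Generic Structural Stability for Classical Solutions]\label{thm:classical}
Let $f\in C^2$ be strictly hyperbolic, with each field genuinely nonlinear or linearly degenerate. For almost every $(u_l,u_r)\in U^2$, problem \eqref{eq:RP} is structurally stable in the class of classical solutions, and each classical solution has $n$ nontrivial waves.
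\end{theorem}

\section{Implicit Function Theorem and Proof of Theorem \ref{thm:SS}}\label{sec:IFT}

In this section, closeness of $\tf$ to $f$ is measured in $C^2(\overline V)$, and tildes mark objects that belong to $\tf$. A $C^2$-small perturbation changes eigenvalues and eigenvectors by a $C^1$-small amount. We begin with the local picture at a fold.

\begin{lemma}\label{lem:fold}
Let $v\in V$ be a fold at speed $s$. There are arbitrarily small balls $B$ about $v$, each with a neighborhood $O$ of $(s,g_s(v))$, such that for $\tf$ close to $f$ there are $C^1$ maps $\tilde h:O\to\R$ and $\tilde\Theta:O\to B$ with the following properties.
\begin{enumerate}[(a)]
\item For $(\xi,w)\in O$, the fiber $\{\tilde g_\xi=w\}$ has a sonic point in $B$ if and only if $\tilde h(\xi,w)=0$. This point is $\tilde\Theta(\xi,w)$, and the fiber has no other point in $B$.
\item As $\tf\to f$, the maps converge in $C^1$ to $h$ and $\Theta$, and
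\begin{equation}\label{eq:dh}
dh=l(v)\cdot(dw+v\,d\xi)\quad\text{at }(s,g_s(v)).
\end{equation}
\item A solution for $\tf$ that is sonic on an interval, with $u(\xi)\in B$ and $(\xi,w(\xi))\in O$ there, is a rarefaction on that interval.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\lambda_j(v)$, and let $\pi$ be the projection onto $\ker l(v)$ along $r(v)$. Consider the map
\[
z\mapsto\big(\lambda_j(z),\ \pi(f(z)-\lambda_j(z)z)\big).
\]
A vector $e$ in the kernel of its derivative at $v$ satisfies $\nabla\lambda_j\cdot e=0$ and $(A(v)-s)e=0$. Since $\mu(v)\ne0$, this forces $e=0$. So the map and its $C^1$-small perturbations are invertible on a fixed neighborhood of $v$. Let $\tilde\Theta(\xi,w)$ be the value of the perturbed inverse at $(\xi,\pi w)$, and put
\[
\tilde h(\xi,w)=l(v)\cdot\big(w-\tilde g_\xi(\tilde\Theta(\xi,w))\big).
\]
This gives (b) and all of (a) except its last clause.

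If that clause fails for arbitrarily small balls, there are $f^\nu\to f$ and distinct points $z^\nu$ and $z^\nu+\rho^\nu\omega^\nu$ in one fiber, both tending to $v$, with $|\omega^\nu|=1$ and $z^\nu$ sonic in the family $j$. Taylor's formula gives
\[
\big(A^\nu(z^\nu)-\lambda_j^\nu(z^\nu)\big)\omega^\nu+\tfrac12\rho^\nu D^2f(v)(\omega^\nu,\omega^\nu)=o(\rho^\nu).
\]
Hence $\omega^\nu\to\pm r(v)$ along a subsequence. Applying $l_j^\nu(z^\nu)$ and dividing by $\rho^\nu$ gives $\mu(v)=0$, a contradiction.

In (c), the function $u=\tilde\Theta(\xi,w)$ is continuous. By \eqref{eq:w}, $w$ is then $C^1$, and so is $u$. Differentiating $w=\tilde g_\xi(u)$ gives $(\tilde A(u)-\xi)u'=0$, so $u$ is a rarefaction.
\end{proof}

By \eqref{eq:w} and \eqref{eq:dh}, along any solution for $\tf$ with $(\xi,w(\xi))\in O$,
\begin{equation}\label{eq:cross}
\frac{d}{d\xi}\tilde h(\xi,w(\xi))=l(v)\cdot(v-u(\xi))+o(1),
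\end{equation}
where the error is small if $O$ is small and $\tf$ is close to $f$.

\begin{lemma}\label{lem:param}
Let $u$ be an ordinary fan lying in a compact subset of $V$. For $\tf$ close to $f$ and $(c,\beta)$ close to $(u_l,b)$, there is a solution for $\tf$ with the wave type of $u$, with left state $c$, and with groups ending at $\beta_1,\dots,\beta_n$. It is the only such solution whose wave list is close to that of $u$. Its wave list $L_{\tf}(c,\beta)$ is $C^1$ in $(c,\beta)$, and smooth if $\tf$ is smooth. As $\tf\to f$, we have $L_{\tf}\to L_f$ in $C^1$ and $|L_{\tf}-L_f|\le C\|\tf-f\|_{C^2}$.
\end{lemma}

\begin{proof}
Let $c_0,\dots,c_n$ be the constant states of $u$. We build the new solution from left to right, starting from $\tilde c_0=c$. Suppose that $\tilde c_{i-1}$ is known.

If $a_i=b_i$, then $c_i$ is not sonic by (O2). So the equation $\tilde g_{\beta_i}(\tilde c_i)=\tilde g_{\beta_i}(\tilde c_{i-1})$ determines $\tilde c_i$ near $c_i$. If $a_i<b_i$, there are four kinds of step.

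\emph{Entering the group.} Let $v=u(a_i+)$. If $v=c_{i-1}$, start the rarefaction at $\tilde c_{i-1}$. Otherwise solve $\tilde h(\xi,\tilde g_\xi(\tilde c_{i-1}))=0$ for $\xi$ near $a_i$, where $\tilde h$ belongs to the fold $v$, and jump to the corresponding point $\tilde\Theta$. The unperturbed $\xi$-derivative is $l(v)\cdot(v-c_{i-1})$, which is nonzero by (O4).

\emph{Following a rarefaction.} By (O3), $\mu_k\ne0$ on the closed arc. Follow the flow of the $C^1$ field $\tilde r_k$ slightly past the end of the arc, and reparametrize by $\tilde\lambda_k$. This gives a rarefaction $\tilde z(\xi)$ that is $C^1$ in $\xi$ and in its initial point.

\emph{An interior jump} from $z$ to $v$. Solve $\tilde h(\xi,\tilde g_\xi(\tilde z(\xi)))=0$, where $\tilde h$ belongs to $v$, and jump to $\tilde\Theta$. The unperturbed $\xi$-derivative is $l(v)\cdot(v-z)$, which is again nonzero.

\emph{Leaving the group.} If $u(b_i-)=c_i$, put $\tilde c_i=\tilde z(\beta_i)$. Otherwise $c_i$ is not sonic by (O3), and $\tilde g_{\beta_i}(\tilde c_i)=\tilde g_{\beta_i}(\tilde z(\beta_i))$ determines $\tilde c_i$.

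Each step is a flow or a nondegenerate implicit equation, and is locally forced by the wave type. Its defining functions change by $O(\|\tf-f\|_{C^2})$ in $C^0$ and by $o(1)$ in $C^1$. This proves uniqueness, regularity and the estimates. Strict inequalities between speeds persist. A side of a jump is sonic exactly when it adjoins a rarefaction, and it stays sonic by construction. So the wave type is preserved.
\end{proof}

Let $P_{\tf}(c,\beta)=(c,\tilde c_n)$. Then $u$ is transversal exactly when $DP_f(u_l,b)$ is invertible.

To handle Liu's condition we use the following notion. A \textbf{strict Liu arc} for a jump $(u_-,u_+,s)$ is an embedded $C^1$ arc $(v(\tau),\sigma(\tau))$, $0\le\tau\le1$, in the set \eqref{eq:Liu}, with these properties:
\begin{itemize}
\item $v(0)=u_-$, $(v(1),\sigma(1))=(u_+,s)$, and $\sigma(\tau)>s$ for $0<\tau<1$;
\item for $\tau>0$, we have $v\neq u_-$ and the matrix $(A(v)-\sigma\mid u_--v)$ has rank $n$;
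\item at speed $s$, each of $u_\pm$ is a fold or is not sonic.
\end{itemize}

\begin{lemma}\label{lem:Liu}
\begin{enumerate}[(a)]
\item If a jump of an ordinary fan is Liu-admissible in $V$, it has a strict Liu arc in $V$.
\item If a jump has a strict Liu arc in $V$, then every nearby jump for a nearby flux that is sonic on the same sides has one close to it.
\item If $f^\nu\to f$, and jumps for $f^\nu$ that are Liu-admissible in $K$ converge to a nontrivial jump, then the limit is Liu-admissible in $K$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:Liu}.

\begin{proof}[Proof of Theorem \ref{thm:SS}]
There are three steps: (A) existence of continuations, (B) absence of other fans, and (C) persistence of admissibility.

\smallskip
\noindent\underline{(A) Existence of Continuations.} Let $u$ be a fan that lies in $K$. It is ordinary and transversal, and $P_{\tf}\to P_f$ in $C^1$. Hence, for $\tf$ close to $f$, the map $P_{\tf}$ is injective on a fixed neighborhood of $(u_l,b)$, and its image contains a fixed neighborhood of $(u_l,u_r)$. The preimage of $(\tilde u_l,\tilde u_r)$ is within $C\delta$ of $(u_l,b)$. By Lemma \ref{lem:param}, it defines a continuation of $u$. This is the only solution of the perturbed problem with the same wave type and a nearby wave list.

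\smallskip
\noindent\underline{(B) Absence of Other Fans.} Let $(f^\nu,u_l^\nu,u_r^\nu)\to(f,u_l,u_r)$, and let $u^\nu$ be fans for these problems with values in $K$ and total variation at most $M$. We claim that, along a subsequence, $u^\nu$ is the continuation of a single fan $u$ obeying the same bounds.

Jump speeds and eigenvalues in $K$ are uniformly bounded, so the groups stay in a fixed interval. By Helly's theorem, we may assume that $u^\nu\to u$ outside a countable set, where $u$ solves \eqref{eq:RP} and obeys the same bounds. Then $w^\nu\to w$ locally uniformly. We may also assume that each $u^\nu$ has $m\le n$ groups $[a_i^\nu,b_i^\nu]$, and that these converge to intervals $[a_i,b_i]$.

The limit $u$ is locally constant off these intervals, and it is sonic almost everywhere on them. By Lemma \ref{lem:basic}(a), its set $\Sigma$ is a union of some of them. So $u$ is a fan, and is therefore ordinary. It follows that $m=n$, that the $[a_i,b_i]$ are the groups of $u$, and that the constant states $c_i^\nu$ converge to those of $u$.

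Suppose that $a_i=b_i$. If $a_i^\nu<b_i^\nu$ for infinitely many $\nu$, then sonic values of $u^\nu$ accumulate at a sonic point of the fiber at $a_i$, contrary to (O2). So the $i$-th group of $u^\nu$ is a single jump for large $\nu$.

Suppose that $a_i<b_i$, and fix $\xi_0\in[a_i,b_i]$. The fiber at $\xi_0$ has one or two sonic points $v_j$ in $K$. Take small balls $B_j$ about them as in Lemma \ref{lem:fold}, with disjoint closures. Let $J$ be a small closed interval about $\xi_0$ at whose endpoints $u^\nu\to u$. By compactness of $K$, for large $\nu$ the states $u^\nu(\xi\pm)$ lie in $\bigcup B_j$ for all $\xi\in J\cap(a_i^\nu,b_i^\nu)$. While $u^\nu$ stays in one ball, it is a rarefaction.

If there are two balls, then $\xi_0$ is interior to the group, and $u^\nu$ can pass from one ball to the other only by a jump. There are finitely many such jumps, and at each of them both $h_1^\nu$ and $h_2^\nu$ vanish at $(\xi,w^\nu(\xi))$. While $u^\nu$ is in $B_1$, \eqref{eq:cross} shows that the derivative of $h_2^\nu$ is close to $l(v_2)\cdot(v_2-v_1)$, which is nonzero by (O3). The same holds with the indices exchanged. So $u^\nu$ cannot jump twice in $J$. Comparing values at the endpoints of $J$, we see that $u^\nu$ jumps once in $J$ if $u$ jumps at $\xi_0$, and otherwise not at all.

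At $\xi_0=a_i$ there is one ball. If $u$ jumps at $a_i$, then $u^\nu$ jumps at $a_i^\nu$. If not, then $c_{i-1}^\nu$ and the sonic state $u^\nu(a_i^\nu+)$ lie in this ball and in one fiber, so they are equal by Lemma \ref{lem:fold}(a). The endpoint $b_i$ is treated in the same way.

Finitely many of the intervals $J$ cover the group, and the balls and intervals can be taken arbitrarily small. So for large $\nu$ the fan $u^\nu$ has the wave type of $u$, and its wave list converges to that of $u$. By (A), it is the continuation of $u$. This proves the claim.

Applied to the unperturbed problem, the claim shows that every sequence in $\mathcal S(K,M)$ has a constant subsequence, so this set is finite. Applied to a sequence of counterexamples, it proves Definition \ref{def:SS}(b). This settles the class of fans.

\smallskip
\noindent\underline{(C) Persistence of Admissibility.} Admissible solutions are fans by Lemma \ref{lem:basic}(b). Condition \eqref{eq:Lax} depends only on the wave type, so it holds for a continuation exactly when it holds for $u$. If $u$ is Liu-admissible in $K$, its continuations are Liu-admissible in $V$ for small $\delta$, by Lemma \ref{lem:Liu}(a) and (b). If $u$ is not Liu-admissible in $K$, then neither are its continuations for small $\delta$, by Lemma \ref{lem:Liu}(c). Since there are only finitely many fans to consider, the other two classes follow.
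\end{proof}

\section{Dimension Count and Proof of Theorem \ref{thm:data}}\label{sec:count}

In this section $f$ is nondegenerate. We use the following form of Sard's theorem.

\begin{theorem}[Sard--Federer {\cite[3.4.3]{Federer}}]\label{thm:Sard}
The critical values of a $C^1$ map between open subsets of $\R^m$ have measure zero. If the map is smooth, they form a set of dimension at most $m-1$.
\end{theorem}

We also need to know that fans have finitely many waves. The next lemma uses no entropy condition, and is proved in Appendix \ref{app:finite}.

\begin{lemma}\label{lem:finite}
Assume (N1). Let $u$ be a solution that is sonic on an interval $(\xi_0,\xi_1)$. Then on some smaller interval $(\xi_0,\xi_2)$ it is a smooth rarefaction along the integral curve through $u(\xi_0+)$. The same holds to the left of a speed. Consequently, every fan has finitely many waves.
\end{lemma}

Given a set of pairs $(x,y)$, we say that $y$ is \textbf{determined by $x$ with $q$ parameters} if there are countably many smooth maps $\phi_i$, defined on open sets, such that every pair satisfies $y=\phi_i(x,t)$ for some $i$ and some $t\in\R^q$. When $q=0$ we omit the parameters. Such relations may be composed, and the numbers of parameters add. Smooth maps do not increase dimension, and $\dim(X\times\R^q)\le\dim X+q$. Hence
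\begin{equation}\label{eq:dim}
\text{if $x$ ranges over a set of dimension $d$, then $y$ ranges over a set of dimension at most $d+q$.}
\end{equation}
Let $D_k$ be the set of states that are double sonic in the family $k$, and let $I_k=\{\mu_k=0\}$.

\begin{lemma}\label{lem:det}
\begin{enumerate}[(a)]
\item A state $v$ is determined by $(s,g_s(v))$.
\item If $v$ is a sonic point of $\F(c,s)$, then $(s,v)$ is determined by $c$.
\item The set $D_k\cup I_k$ is covered by countably many smooth hypersurfaces transverse to $r_k$. A point of it is determined by any point of the same integral curve of $r_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Where $v$ is not sonic, $(s,v)\mapsto(s,g_s(v))$ is a local diffeomorphism. Let $s=\lambda_j(v)$, and let $m$ be the least integer provided by (N1). Put $\chi=\lambda_j-s$ if $m=1$, and $\chi=\p_j^{m-1}\lambda_j$ if $m\ge2$. At the given point, $\chi=0$ and $\p_j\chi\ne0$. The kernel of $Dg_s$ is spanned by $r_j$, so
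\begin{equation}\label{eq:imm}
(s,v)\mapsto(s,g_s(v),\chi)
\end{equation}
is an immersion there. It has a smooth local left inverse, and evaluating that inverse at $(s,w,0)$ expresses $v$ as $\Theta(s,w)$. For each $j$ and $m$, countably many neighborhoods cover the set where \eqref{eq:imm} is an immersion. So countably many maps $\Theta$ suffice.

(b) If $v=c$, then $s=\lambda_j(c)$. Otherwise $v=\Theta(s,g_s(c))$ for one of the maps in (a). Write $W(c,s)=\Theta(s,g_s(c))$ and
\[
\Psi(c,s)=\big(g_s(W)-g_s(c),\ \lambda_j(W)-s\big).
\]
At the given point $\Psi$ vanishes, but by (N2) it does not vanish to infinite order in $s$. So $\p_s^m\psi=0\neq\p_s^{m+1}\psi$ there, for some component $\psi$ of $\Psi$ and some $m\ge0$. By the implicit function theorem, each of the countably many sets defined in this way is covered by countably many smooth graphs $s=s(c)$.

(c) At a point of $I_k$, take $\psi=\mu_k$ and use (N1). Through a point of $D_k\setminus I_k$ there passes a smooth $k$-rarefaction. By (N2), some component $\psi$ of one of the functions $z\mapsto\Psi(z,\lambda_k(z))$ vanishes at this point to finite order along the rarefaction. In both cases the point lies on a set $\{\p_k^m\psi=0,\ \p_k^{m+1}\psi\neq0\}$, which is a hypersurface transverse to $r_k$. By the implicit function theorem, the times at which an integral curve meets such a hypersurface are given by countably many smooth functions of its initial point.
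\end{proof}

\begin{lemma}\label{lem:cross}
Let $c_{i-1}$ and $c_i$ be the constant states on the two sides of a wave group of a fan. Each is determined by the other with one parameter. Each is also determined with one parameter by $u(\xi+)$, and by $u(\xi-)$, for any $\xi$ interior to the group.
\end{lemma}

\begin{proof}
If the group is a single jump, use its speed as the parameter and apply Lemma \ref{lem:det}(a). Otherwise, by Lemma \ref{lem:finite}, the group consists of finitely many rarefactions separated by jumps between double sonic states, with a possible jump at each end.

Start from $c_{i-1}$. Lemma \ref{lem:det}(b) determines the first state of the first rarefaction. If a rarefaction ends at an interior jump, Lemma \ref{lem:det}(c) determines its last state. This state fixes the speed of the jump, so Lemma \ref{lem:det}(a) determines the first state of the next rarefaction. The signed length of the last rarefaction is the one parameter, and Lemma \ref{lem:det}(a) then determines $c_i$. There are countably many possible patterns. The same steps can be taken from right to left, or starting from an interior point.
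\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:data}]
\underline{Exceptional States.} For $X\subset U$, let
\[
\Sat X=\bigcup_{z\in X}\bigcup_k\F(z,\lambda_k(z)).
\]
Then $X\subset\Sat X$, and $\dim\Sat X\le\dim X$ by Lemma \ref{lem:det}(a).

We first show that the set $S$ of singular states has dimension at most $n-1$. Let $c\in S$, and let $v\neq c$ be a sonic point of $\F(c,s)$ with $l(v)\cdot(v-c)=0$, say $s=\lambda_j(v)$. If $c$ is also sonic, it lies in some $D_k$, and $\dim D_k\le n-1$ by Lemma \ref{lem:det}(c). If not, the equation $g_{\lambda_j(v)}(c)=g_{\lambda_j(v)}(v)$ locally defines $c$ as a smooth function of $v$, and countably many such functions suffice. Differentiation gives
\[
(A(c)-s)\,dc=(A(v)-s)\,dv+(c-v)\,d\lambda_j.
\]
The right side is annihilated by $l(v)$. So $c$ is a critical value, and Theorem \ref{thm:Sard} applies. Therefore
\[
N=\Sat\Big(S\cup\bigcup_k(D_k\cup I_k)\Big)\quad\text{satisfies}\quad\dim N\le n-1,
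\]
while $\dim\Sat Z\le n-2$ by (N3).

\smallskip
\noindent\underline{Fans That Are Not Ordinary.} Consider four kinds of fan. In each case we start from the state that is named, move outward to $u_l$ and $u_r$ by Lemma \ref{lem:cross}, and bound the dimension of the set of data by \eqref{eq:dim}.
\begin{enumerate}
\item There are at most $n-1$ groups. Starting from $u_l$ gives the bound $n+(n-1)$.
\item Some constant state lies in $N$. This gives $(n-1)+n$.
\item Some group is a point whose fiber contains a sonic point $v$. Then $v$ determines the speed and both adjacent constant states. This gives $n+(n-1)$.
\item Some $u(\xi\pm)$, with $\xi$ interior to a group, lies in $\Sat Z$. Leaving this group in both directions costs two parameters. This gives $(n-2)+2+(n-1)$.
\end{enumerate}
Each bound equals $2n-1$. We check that any other fan is ordinary. Condition (O1) follows from Lemma \ref{lem:finite} and the exclusion of case 1, and (O2) from the exclusion of case 3.

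Let $[a,b]$ be a group with $a<b$. The fibers at $a$ and $b$ contain constant states, and these are not in $N$. So each of these fibers has exactly one sonic point, and that point is a fold and a regular state.

For $a<\xi<b$, no sonic point of the fiber at $\xi$ lies in $Z$, since case 4 is excluded. If there are at least two sonic points, then (Z2)--(Z4) show that there are exactly two, and that both are folds and regular. If there is only one, say $z$ in the family $k$, then $u$ is continuous at $\xi$. By Lemma \ref{lem:finite}, the function $\lambda_k-\xi$ takes both signs arbitrarily near $z$ on the integral curve through $z$. It therefore vanishes at $z$ to odd order. As (Z1) is excluded, the order is one, and $z$ is a fold. This proves (O3). The constant states are regular because $S\subset N$, so (O4) holds too.

\smallskip
\noindent\underline{Ordinary Fans That Are Not Transversal.} There are countably many wave types, and the wave lists of the ordinary fans of one type form a subset of a Euclidean space. By the local uniqueness in Lemma \ref{lem:param} and Lindel\"of's theorem, countably many of the parametrizations in that lemma cover all ordinary fans. Each gives a smooth map $P_f$ between open subsets of $\R^{2n}$. The data of an ordinary fan that is not transversal form a critical value of one of these maps. Theorem \ref{thm:Sard} completes the proof.
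\end{proof}

\section{Parametric Transversality and Proof of Theorem \ref{thm:flux}}\label{sec:flux}

We recall the parametric transversality theorem \cite[Chapter 3]{Hirsch} in the form we need. Let $E(x,p)$ be a smooth map from an open subset of $\R^m\times\mathcal P$ to $\R^q$, and suppose that $D_pE$ is onto at each zero of $E$. Then for almost every $p$, zero is a regular value of $E(\cdot,p)$. For such $p$ the zero set is a manifold of dimension $m-q$, and it is empty if $m<q$.

\begin{proof}[Proof of Theorem \ref{thm:flux}]
We express each degeneracy as a system $E=0$ for the flux $f+p$. Each system involves the $(n+2)$-jets of the flux at no more than three distinct points of $U_{f+p}$. These jets can be prescribed arbitrarily by an element of $\mathcal P$. Indeed, take an affine function that vanishes at the second point but not at the first, and another that does so for the third point. The product of their $(n+3)$-rd powers with a polynomial of degree $n+2$ has degree at most $3n+8$, has an arbitrary jet at the first point, and has zero jets at the other two. To show that $D_pE$ is onto, we may therefore use arbitrary smooth germs $\delta f$, chosen independently at the distinct points.

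\smallskip
\noindent\underline{Conditions (N1) and (N3).} The systems are listed below, for each choice of families. Here $(\ast)$ stands for the $n+2$ equations $g_s(v)=g_s(z)$ and $\lambda_k(z)=\lambda_j(v)=s$. The states named in each row are distinct.
\begin{center}
\begin{tabular}{|l|l|l|c|}
\hline
Case & Unknowns & Equations & $m-q$\\ \hline
(N1) fails & $z$ & $\p_k^i\lambda_k(z)=0$ for $1\le i\le n+1$ & $-1$\\
(Z1) & $z$ & $\p_k\lambda_k(z)=\p_k^2\lambda_k(z)=0$ & $n-2$\\
(Z2) & $z,v,s$ & $(\ast)$, $\p_k\lambda_k(z)=0$ & $n-2$\\
(Z3) & $z,v,y,s$ & $(\ast)$, $g_s(y)=g_s(z)$, $\lambda_i(y)=s$ & $n-2$\\
(Z4) & $z,v,s$ & $(\ast)$, $l_j(v)\cdot(v-z)=0$ & $n-2$\\
(Z4) & $z,v,y,s,\sigma$ & $(\ast)$, $g_\sigma(y)=g_\sigma(z)$, $\lambda_i(y)=\sigma$, $l_i(y)\cdot(y-z)=0$ & $n-2$\\ \hline
\end{tabular}
\end{center}
The two rows for (Z4) distinguish whether or not the point violating \eqref{eq:regular} is $v$ itself. Three observations show that $D_pE$ is onto at every zero.

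First, the values $\delta f(v)$ and $\delta f(y)$ vary the Rankine--Hugoniot equations freely.

Second, a variation $Q$ of $A(y)$ varies $\lambda_i(y)$ by $l_iQr_i$. If $l_i\cdot(y-z)=0$, it varies this quantity by $-l_iQe$, where $e\in\ker l_i$ solves $(A(y)-\lambda_i)e=y-z$. The vectors $r_i$ and $e$ are independent, so the two variations are independent. The same applies at $v$, and to $\lambda_k$ at $z$.

Third, for $i\ge1$ take
\[
\delta f(u)=\frac{(l_k(z)\cdot(u-z))^{i+1}}{(i+1)!}\,r_k(z).
\]
The variation of $r_k$ is $O(|u-z|^i)$, and that of $\lambda_k$ is $(l_k(z)\cdot(u-z))^i/i!+O(|u-z|^{i+1})$. So $\p_k^i\lambda_k(z)$ varies by $1$, while the quantities of lower order are unchanged.

It follows that (N1) and (N3) hold for almost every $p$.

\smallskip
\noindent\underline{Condition (N2).} Put $\kappa=n+1$, and consider first the case in which $u(\xi)$ is a rarefaction. The unknowns are $\xi_0$ and the $\kappa$-jets of $u$ and $v$ at $\xi_0$, subject to $u(\xi_0)\ne v(\xi_0)$ and $u'(\xi_0)\ne0$. The equations say that the Taylor coefficients of \eqref{eq:N2} vanish through order $\kappa$, and that those of $(A(u)-\xi)u'$ vanish through order $\kappa-1$. Thus
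\[
m-q=1+2n(\kappa+1)-(n+1)(\kappa+1)-n\kappa=-1.
\]
The variation of $(A(u)-\xi)u'$ is $\frac{d}{d\xi}\delta f(u(\xi))$. It can be prescribed freely by a germ at $u(\xi_0)$, because $u'\neq0$.

At a zero of the system, \eqref{eq:vprime} holds. So $v'$ is nonzero and is not parallel to $r_j(v)$. We can therefore choose functions $z_1,z_2$ near $v(\xi_0)$ such that
\[
z_1=\xi,\qquad z_2=0,\qquad\p_jz_1=0,\qquad\p_jz_2=1\qquad\text{along }v(\xi).
\]
The germ $\delta f=\alpha(z_1)+z_2\gamma(z_1)r_j$ varies the two components of \eqref{eq:N2} by the arbitrary functions $\alpha(\xi)$ and $\gamma(\xi)$. Hence $D_pE$ is onto.

If $u$ is constant, its jet is replaced by $n$ unknowns and the last $n\kappa$ equations are dropped. Again $m-q=-1$, and the same germs at $v(\xi_0)$ suffice. So (N2) holds for almost every $p$.

\smallskip
\noindent\underline{The Set $\mathcal G$.} Let $\mathcal G$ be the set of fluxes for which zero is a regular value of each of these finitely many systems. We have shown that such fluxes are nondegenerate, and that $f+p\in\mathcal G$ for almost every $p$. In particular $\mathcal G$ is dense. Now restrict the unknowns to a compact set, and require the eigenvalues at the points involved to be real with gaps at least $1/i$. The fluxes for which a system has a zero of this kind at which $D_xE$ is not onto form a closed set. Countably many such sets make up the complement of $\mathcal G$, so $\mathcal G$ is residual.
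\end{proof}

\section{Classical Solutions and Proof of Theorem \ref{thm:classical}}\label{sec:classical}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
In this proof, ``determined'' refers to $C^1$ maps, for which \eqref{eq:dim} still holds. The proof of Lemma \ref{lem:det}(a) shows that $v$ is determined by $(s,g_s(v))$ if it is a fold or is not sonic. If $v$ is sonic in a linearly degenerate family $j$, take $\chi$ in \eqref{eq:imm} to be a linear function with $\p_j\chi\neq0$. Then $v$ is determined by $(s,g_s(v))$ with one parameter.

Define a \emph{relaxed solution} in the same way as a classical solution, but allow equality in \eqref{eq:strict}. We claim that in a relaxed solution $u_r$ is determined by $c_i$ with $n-i$ parameters, and $u_l$ is determined by $c_i$ with $i$ parameters.

We move to the right, the other direction being symmetric. A rarefaction, a contact or a trivial wave costs one parameter, its signed length. A $k$-shock costs one parameter, its speed $s$, unless $c_k$ is sonic in a linearly degenerate family. In that case the family is $k+1$, by the relaxed form of \eqref{eq:strict}. The next wave is then a contact, possibly trivial, so $c_{k+1}$ lies in the same fiber and is sonic in the same family. Thus $c_{k+1}$ is determined by $c_{k-1}$ with two parameters, one of which is $s$. This proves the claim.

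One parameter is saved in each of the following cases.
\begin{enumerate}
\item Some wave is trivial. Start from its state and omit this wave.
\item Some shock is sonic on one side. Start from that side, whose state determines the speed.
\item Two consecutive shocks have the same speed. Start from the state between them, and use that speed in both directions.
\end{enumerate}
So the data of these relaxed solutions lie in a set of dimension at most $2n-1$. Every other relaxed solution is classical, and has $n$ nontrivial waves with strictly separated speeds.

Near such a solution, let $\beta_k$ be the speed of the $k$-th wave if it is a shock, and its signed length otherwise. No shock is sonic, so the implicit function theorem and the flows of the $\tilde r_k$ give a parametrization as in Lemma \ref{lem:param}. Here we use that linearly degenerate fields remain so. Countably many of the resulting $C^1$ maps $P_f$ cover all these solutions, and their critical values have measure zero by Theorem \ref{thm:Sard}.

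Fix data outside these two null sets. Step (A) of Section \ref{sec:IFT} gives a continuation of each classical solution. Now take classical solutions of problems converging to \eqref{eq:RP}, lying in $K$ and with total variation at most $M$. Along a subsequence, each of the $n$ waves is of a fixed kind, and the states, speeds and lengths converge. The limit is a relaxed solution of \eqref{eq:RP} obeying the same bounds. By the choice of data it is classical, with $n$ nontrivial waves and with $DP_f$ invertible. So the subsequence eventually consists of its continuations. Finiteness and Definition \ref{def:SS}(b) follow as at the end of step (B).
\end{proof}

\section{Applications to the $p$-system and Gas Dynamics}\label{sec:apps}

Consider the $p$-system
\[
u_t+p(v)_x=0,\qquad v_t-u_x=0
\]
on $\R\times(0,\infty)$, with $p$ smooth and $p'<0$. The results of \cite{TB1,TB2} require that $p''$ never vanish. For a nonconvex pressure, nondegeneracy can be read from the graph of $p$.

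\begin{proposition}
Suppose that $p''$ has only simple zeros, that no line is tangent to the graph of $p$ at three points, and that no line is tangent at two points one of which is an inflection point. Then the $p$-system is nondegenerate, and the conclusion of Theorem \ref{thm:main} holds.
\end{proposition}

\begin{proof}
The eigenvalues are $\pm\sqrt{-p'(v)}$, and an eigenvalue $s$ has eigenvector $(-s,1)$. So (N1) holds and (Z1) never occurs. The Rankine--Hugoniot conditions read $[u]=-s[v]$ and $[p]=-s^2[v]$. The jump vector is therefore parallel to the eigenvector at any sonic end, and all states are regular by \eqref{eq:regular}. This excludes (Z4), and gives (N2) by Remark \ref{rem:N2}. Distinct sonic points of one fiber correspond to distinct points at which one line of slope $-s^2$ is tangent to the graph. This excludes (Z2) and (Z3), so $Z$ is empty.
\end{proof}

For the full Euler equations, the middle field is linearly degenerate for every pressure law. So Theorem \ref{thm:classical} applies to any $C^2$ pressure law with positive sound speed and genuinely nonlinear acoustic fields, and it covers all $C^2$-small perturbations of that law.

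\section{Sharpness of the Theorems}\label{sec:examples}

\subsection{The Regular Manifold Assumption Can Fail}
The flux $f=(u_1^2/2,\ u_2^2/2-u_1^2)$ on $\{0<u_1<u_2\}$ is strictly hyperbolic and genuinely nonlinear, and it satisfies the graph condition of \cite{TB1}. The state $v=(1,2)$ is a sonic point of $\F(c,2)$ for $c=(3,6)$. Its left eigenvector is parallel to $(-2,1)$, which annihilates $v-c$. So $c$ is singular, and this system is covered by Theorem \ref{thm:classical} but not by \cite{TB1,TB2}.

\subsection{Theorem \ref{thm:main} Does Not Hold for Every Flux}
Let $f=(u_1^4/4,\ u_2^2/2)$ on $(-1,1)\times(2,3)$. This flux is strictly hyperbolic, and all states are regular. Whenever $u_1$ is negative at $u_l$ and positive at $u_r$, there is a Liu-admissible solution whose first group is a single rarefaction crossing $u_1=0$. After we subtract $\varepsilon u_1^2/2$ from the first component of $f$, no $1$-rarefaction can cross $u_1=0$ with $u_1$ increasing. So structural stability fails on an open set of data.

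\subsection{The Dimension $2n-1$ Is Optimal}
A nondegenerate flux is genuinely nonlinear on an open set, by Lemma \ref{lem:det}(c). There, Lax's construction \cite{Lax} gives a hypersurface of data that are joined by $n-1$ weak rarefactions. These solutions are not structurally stable, since almost all nearby data admit only fans with $n$ groups.

\subsection{The Bound on the Total Variation Cannot Be Dropped}
One might hope that a generic problem has only finitely many admissible solutions in each compact set. This is false.

\begin{proposition}\label{prop:spiral}
There are a smooth strictly hyperbolic flux $f$ on a connected open set $U\subset\R^2$, a compact set $K\subset U$, and data $(u_l,u_r)$ with the following property. Every problem with $C^2$-nearby flux and nearby data has Liu-admissible solutions in $K$ of arbitrarily large finite total variation.
\end{proposition}

\begin{proof}
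\underline{The Flux.} Let $v_1,v_2,v_3$ be equally spaced on a circle, with indices taken modulo $3$. Let $x_j$ be the affine function with
\[
x_j(v_j)=0,\qquad x_j(v_{j+1})=1,\qquad x_j(v_{j-1})=-2.
\]
The vector $e_j=(v_{j+1}-v_{j-1})/3$ is tangent to the circle at $v_j$, and $dx_j(e_j)=1$. Let $e_j'$ span $\ker dx_j$, and write $u=v_j+x_je_j+y_je_j'$. Near $v_j$, set
\[
f=\tfrac12x_j^2\,e_j+\big(y_j+\tfrac12y_j^2\big)e_j'.
\]
Here $\lambda_1=x_j$ and $\lambda_2=1+y_j$. The three points $v_j$ are folds in the fiber $\{g_0=0\}$, with $l(v_j)$ parallel to $dx_j$.

Near $v_j$, the Hugoniot locus of $v_j$ contains the line $y_j=0$, with speed $\sigma=x_j/2$. The Hugoniot locus of $v_{j-1}$ passes through $v_j$ tangent to $e_j$, with speed $\sigma=x_j^2/(2x_j+4)$. Join $v_j$ to $v_{j+1}$ by a smooth arc $\gamma_j$ that is $C^1$-close to the circular arc and follows these pieces of the locus of $v_j$ near its ends. Extend $\sigma$ smoothly along $\gamma_j$ so that it is positive in the interior.

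Choose a covector field $\ell$ along $\gamma_j$ that is positive on $\gamma_j'$, and on $\gamma_j-v_j$ away from $v_j$, and that equals $dx_j$ and $dx_{j+1}$ near the two ends. This is possible because the conditions are convex and the two vectors make an acute angle. Let $e'$ span $\ker\ell$. Prescribe the $1$-jet of $f$ along $\gamma_j$ by
\[
f(\gamma_j)=\sigma\,(\gamma_j-v_j),\qquad Ae'=\Lambda e'.
\]
Here $\Lambda$ agrees with $\lambda_2$ near the ends, and is larger than both $\sigma$ and the other eigenvalue $\ell((f\circ\gamma_j)')/\ell(\gamma_j')$. These jets agree with the local models near the $v_j$. So $f$ extends to a strictly hyperbolic flux on a neighborhood $U$ of $\bigcup\gamma_j$.

The vectors $(A-\sigma)e'$ and $\gamma_j-v_j$ are independent. Hence $\gamma_j$ is a strict Liu arc for the jump $(v_j,v_{j+1},0)$. Let $K$ be a compact neighborhood of the arcs. By Lemma \ref{lem:Liu}(b), all nearby jumps that are sonic on both sides, for all nearby fluxes, are Liu-admissible in $K$.

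\smallskip
\noindent\underline{The Solutions.} Let $\tilde h_j$ be the function of Lemma \ref{lem:fold} at $v_j$, scaled so that $dh_j(1,-v_i)=-x_j(v_i)$. This $3\times3$ matrix has determinant $7$. So $(\tilde h_1,\tilde h_2,\tilde h_3)$ are coordinates on a fixed neighborhood of the origin in $(\xi,w)$-space. Along a $1$-rarefaction near $v_i$, \eqref{eq:cross} gives
\[
\tilde h_i=0,\qquad\tilde h_{i+1}'=2+o(1),\qquad\tilde h_{i-1}'=-1+o(1).
\]
Start such a rarefaction at a point with $\tilde h_{i+1}=-\varepsilon$ and $\tilde h_{i-1}=0$. It reaches $\tilde h_{i+1}=0$ with $\tilde h_{i-1}=-\varepsilon(\tfrac12+o(1))$. There it can jump to the sonic point near $v_{i+1}$. This reproduces the starting situation, with $i$ replaced by $i+1$ and with $\varepsilon$ multiplied by a factor between $1/3$ and $2/3$. So the process can be repeated indefinitely.

Take $u_r=v_1+\eta(e_1+e_1')$ with $\eta>0$ small. In the local model, $v_1$ is joined to $u_r$ by two nontrivial rarefactions. By the inverse function theorem, this remains true for nearby left states, right states and fluxes. Now choose $\varepsilon$ much smaller than $\eta$, and choose $u_l$ near $v_1$ so that $(h_2,h_3)=(-\varepsilon,0)$ at the point $(\lambda_1(u_l),g_{\lambda_1(u_l)}(u_l))$. For nearby problems, the first rarefaction still ends with $\tilde h_3$ close to $-\varepsilon/2$.

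For any $m\geq1$, run the process for $3m$ jumps, which brings the state back near $v_1$. Then finish with the two rarefactions to the right state. The result is a Liu-admissible solution in $K$ with $3m$ jumps, each of size bounded below.
\end{proof}

\section{Conclusions and Future Work}\label{sec:future}

We have shown that, for a generic flux and generic data, strict hyperbolicity alone suffices for the structural stability of Riemann solutions with composite waves. For classical solutions, the regular manifold assumption is unnecessary and contact discontinuities can be included.

Several questions are not settled here. Theorem \ref{thm:main} does not cover systems in which a linearly degenerate field coexists with a field that has inflection points, as in gas dynamics with a nonconvex equation of state. It also does not cover solutions with more than $n$ wave groups. These arise from undercompressive shocks and call for a viscous or kinetic selection rule, as in \cite{SMP}. Finally, we have not checked Definition \ref{def:ND} for the particle-laden flux of \cite{TB1}, which is known only numerically and has limited smoothness.

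\appendix

\section{Proof of Lemma \ref{lem:basic}}\label{app:basic}

(a) Near a point that is not sonic, $(\xi,v)\mapsto(\xi,g_\xi(v))$ is invertible. So just to the right of $\xi_0$, the solution is a $C^1$ function of $(\xi,w(\xi))$. By \eqref{eq:w} it is $C^1$ and satisfies $(A(u)-\xi)u'=0$, whence $u'=0$. The second statement holds because a fixed state is sonic at only $n$ speeds.

(b) We first show that
\begin{equation}\label{eq:mono}
\lambda_k(u(\xi_1+))<\xi_1\quad\Longrightarrow\quad\lambda_k(u(\xi\pm))<\xi\ \text{ for all }\xi>\xi_1.
\end{equation}
If not, let $\xi_2>\xi_1$ be the infimum of the speeds at which the conclusion fails. Suppose that $\lambda_k(u(\xi_2-))=\xi_2$. Just to the left of $\xi_2$, we have $\lambda_j<\xi$ for $j\le k$ and $\lambda_j>\xi$ for $j>k$. So there are no sonic states there, and no jumps satisfying \eqref{eq:Lax}. By (a), $u$ is constant there, which contradicts $\lambda_k(u(\xi_2-))=\xi_2$.

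Thus $\lambda_k(u(\xi_2-))<\xi_2$. A jump at $\xi_2$ must then satisfy \eqref{eq:Lax} with an index larger than $k$. So $\lambda_k(u(\xi_2+))<\xi_2$ as well, contrary to the choice of $\xi_2$. This proves \eqref{eq:mono}. By symmetry, $\lambda_k(u(\xi_1-))>\xi_1$ implies $\lambda_k(u(\xi\pm))>\xi$ for all $\xi<\xi_1$.

Let $T_k=\{\xi:\lambda_k(u(\xi-))\ge\xi\ge\lambda_k(u(\xi+))\}$. By (a) and \eqref{eq:Lax}, we have $\Sigma\subset\bigcup_kT_k$. The two implications show that $\lambda_k(u(\xi))=\xi$ at all points of continuity between two points of $T_k$. So the interval between these two points lies in $\Sigma$. Each $T_k$ therefore meets at most one group, and there are at most $n$ groups. \qed

\section{Proof of Lemma \ref{lem:Liu}}\label{app:Liu}

Following \cite{IMPP}, write $v=u_-+\rho\omega$ with $|\omega|=1$, and put
\[
E(\rho,\omega,\sigma)=\frac{g_\sigma(u_-+\rho\omega)-g_\sigma(u_-)}{\rho}.
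\]
Near $\rho=0$ this equals $\big(\int_0^1A(u_-+\theta\rho\omega)\,d\theta-\sigma\big)\omega$. So $E$ is $C^1$, and it depends continuously in $C^1_{\mathrm{loc}}$ on $u_-$ and on $f\in C^2$. Its zeros with $\rho=0$ are the points $(0,\pm r_j,\lambda_j)$. Since the eigenvalues are simple, the zero set near each of them is a curve parametrized by $\rho$, and Taylor's formula gives
\begin{equation}\label{eq:start}
\frac{d\sigma}{d\rho}(0)=\pm\tfrac12\mu_j(u_-).
\end{equation}

Near a point with $\rho>0$ where the rank is $n$, the Hugoniot locus is a $C^2$ curve, and
\[
(A(v)-\sigma)v'=\sigma'(v-u_-).
\]
Hence $\sigma'=0$ exactly when $v$ is sonic. At such a point $v'$ is a nonzero multiple of $r(v)$, and a second differentiation gives
\begin{equation}\label{eq:second}
\sigma''\ l(v)\cdot(v-u_-)=l(v)\cdot D^2f(v',v').
\end{equation}
So $\sigma''\neq0$ if $v$ is a fold.

(a) The state $u_-$ is regular by (O4). So $\{E=0,\ \rho\ge0\}$ is a one-dimensional manifold with boundary at $\rho=0$. Let $C$ be the compact connected set in \eqref{eq:Liu}. By the boundary bumping theorem for continua, the component of $(u_+,s)$ in $C\setminus\{v=u_-\}$ has closure meeting $\{v=u_-\}$. The closure of its lift is a connected subset of the manifold that contains a boundary point. It therefore contains an arc from a boundary point to $(u_+,s)$, on which $\sigma\ge s$.

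An interior point of this arc with $\sigma=s$ would be a minimum of $\sigma$. It would then be a sonic point of $\F(u_-,s)$ other than $u_\pm$, which (O2) and (O3) exclude. These conditions also show that sonic ends are folds. So the arc is strict.

(b) Lift the arc to $\{E=0\}$ and extend it slightly at both ends. Zero is a regular value of $E$ along it. So the perturbed zero set, in a tubular neighborhood, is a single $C^1$-close arc. It is $C^2$-close near the final point, where the equation is $C^2$. It passes through $(\tilde u_+,\tilde s)$, and it meets $\rho=0$ once, at speed $\tilde\lambda_j(\tilde u_-)$. Away from the two ends, $\tilde\sigma>\tilde s$ by uniform convergence.

At the initial point, the same is true if $\sigma(0)>s$. Otherwise $u_-$ is a fold, and the derivative \eqref{eq:start} is nonzero, hence positive. Then $\tilde u_-$ is sonic, so $\tilde\sigma(0)=\tilde s$, and $\tilde\sigma$ increases near the initial point.

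At the final point, if $u_+$ is not sonic, then $\sigma'<0$, and this persists. If $u_+$ is sonic, then $\sigma''>0$ by \eqref{eq:second}, and this persists too. Since $\tilde u_+$ is sonic, $\tilde\sigma'$ vanishes there, so $\tilde\sigma$ has a strict minimum there. In all cases $\tilde\sigma>\tilde s$ on the interior of the arc.

(c) Let $L$ exceed the Lipschitz constants of all the fluxes on $K$. A point of \eqref{eq:Liu} with $v\in K$ and $\sigma\geq L$ has $v=u_-$. Replacing $\sigma$ by $\min(\sigma,L)$, we may thus assume that all the connected sets lie in $K\times[-L,L]$. A subsequence converges in the Hausdorff metric. The limit is compact and connected, contains $(u_\pm,s)$, and lies in \eqref{eq:Liu}. Condition \eqref{eq:Lax} also passes to the limit. \qed

\section{Proof of Lemma \ref{lem:finite}}\label{app:finite}

After subtracting $\xi_0u$ from $f$, we may assume that $\xi_0=0$. Let $z=u(0+)$, and let $k$ be the family with $\lambda_k(z)=0$. For small $\xi>0$ we have $\lambda_k(u(\xi\pm))=\xi$. Choose flow-box coordinates $u=\Phi(t,y)$, $(t,y)\in\R\times\R^{n-1}$, with $\Phi(0,0)=z$ and $\p_t\Phi=r_k$. Put $\Lambda=\lambda_k\circ\Phi$. By (N1),
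\begin{equation}\label{eq:Lam}
\Lambda(t,y)=ct^m+O(|t|^{m+1}+|y|),\qquad\p_t\Lambda(t,y)=cmt^{m-1}+O(|t|^m+|y|),
\end{equation}
with $c\neq0$ and $m\ge1$. Write $u(\xi)=\Phi(t(\xi),y(\xi))$, and let $T(\xi)$ and $Y(\xi)$ be the suprema of $|t|$ and $|y|$ over all one-sided limits at speeds in $(0,\xi]$. All asymptotics below are as $\xi\downarrow0$.

By the chain rule for functions of bounded variation \cite[Theorem 3.96]{AFP}, equation \eqref{eq:w} implies that $A(u)-\xi$ annihilates the non-atomic part of $Du$. That part is therefore parallel to $r_k$. So $y$ has no such part, and it is the sum of its jumps.

Since $\p_t\,g_\eta(\Phi)=(\Lambda-\eta)r_k$, the Rankine--Hugoniot condition for a jump at speed $\eta\le\xi$ reads
\begin{equation}\label{eq:RHbox}
\int_{t_-}^{t_+}\big(\Lambda(t,y_-)-\eta\big)\,r_k(\Phi(t,y_-))\,dt+B\,[y]=0,
\end{equation}
where $B=A(z)\p_y\Phi(0,0)+o(1)$. The limit of $B$ is injective and is annihilated by $l_k(z)$. Both $\Lambda(t,y_-)$ and $\eta=\Lambda(t_-,y_-)$ are $O(T^m+Y)$. Hence
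\[
|[y]|\le C\,|[t]|\,(T^m+Y).
\]
The variation of $t$ on $(0,\xi]$ tends to zero, so summing over the jumps gives $Y=o(T^m)$. By \eqref{eq:Lam}, we get $\eta=c\,t(\eta\pm)^m+o(T^m)$ uniformly for $\eta\le\xi$. Taking the supremum over $\eta$ gives $\xi=|c|T^m(1+o(1))$. Therefore
\[
|t(\xi\pm)|=T(1+o(1)),\qquad\text{and}\qquad|[y]|\le C\,|[t]|\,T^m\ \text{ for a jump at }\xi.
\]

Suppose that $u$ jumps at a small $\xi>0$. If $t_-$ and $t_+$ have the same sign, then $|\p_t\Lambda|\ge T^{m-1}/C$ between them, by \eqref{eq:Lam}. Since $\Lambda(t_+,y_+)=\Lambda(t_-,y_-)$, it follows that
\[
T^{m-1}|[t]|\le C|[y]|\le CT^m|[t]|.
\]
This forces $[t]=0$, and then $[y]=0$, which is a contradiction.

If $t_-$ and $t_+$ have opposite signs, then $m$ is even and $c>0$. Apply $l_k(z)$ to \eqref{eq:RHbox} with $\eta=\xi$. The second term is $o(|[y]|)=o(T^{m+1})$. The first is
\[
\pm c\int_{-T}^{T}(t^m-T^m)\,dt+o(T^{m+1})=\mp\frac{2mc}{m+1}\,T^{m+1}+o(T^{m+1}).
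\]
This is again a contradiction.

So there are no jumps at small $\xi>0$, and $y\equiv0$ there. The function $t$ is continuous and nonzero, and satisfies $\Lambda(t(\xi),0)=\xi$ with $\p_t\Lambda\neq0$. Hence $u$ is a smooth rarefaction along the integral curve through $z$. The argument on the left of a speed is the same.

Finally, each of the at most $n$ groups of a fan is compact. By what we have proved, it contains finitely many jumps, and between consecutive jumps $u$ is a rarefaction. \qed

\begin{thebibliography}{99}
\bibitem{AF} S. I. Agafonov and E. V. Ferapontov, \emph{Systems of conservation laws from the point of view of the projective theory of congruences}, Izv. Math., 60 (1996), pp. 1097--1122.
\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{Dafermos} C. M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.
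\bibitem{Federer} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{Furtado} F. Furtado, \emph{Structural Stability of Nonlinear Waves for Conservation Laws}, PhD thesis, New York University, 1989.
\bibitem{GL} O. Glass and P. G. LeFloch, \emph{Nonlinear hyperbolic systems: nondegenerate flux, inner speed variation, and graph solutions}, Arch. Ration. Mech. Anal., 185 (2007), pp. 409--480.
\bibitem{Hirsch} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.
\bibitem{HSY} B. R. Hunt, T. Sauer, and J. A. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc., 27 (1992), pp. 217--238.
\bibitem{IL} T. Iguchi and P. G. LeFloch, \emph{Existence theory for hyperbolic systems of conservation laws with general flux-functions}, Arch. Ration. Mech. Anal., 168 (2003), pp. 165--244.
\bibitem{IMPP} E. L. Isaacson, D. Marchesin, C. F. Palmeira, and B. J. Plohr, \emph{A global formalism for nonlinear waves in conservation laws}, Comm. Math. Phys., 146 (1992), pp. 505--552.
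\bibitem{Lax} P. D. Lax, \emph{Hyperbolic systems of conservation laws II}, Comm. Pure Appl. Math., 10 (1957), pp. 537--566.
\bibitem{Liu74} T.-P. Liu, \emph{The Riemann problem for general $2\times2$ conservation laws}, Trans. Amer. Math. Soc., 199 (1974), pp. 89--112.
\bibitem{Liu75} T.-P. Liu, \emph{The Riemann problem for general systems of conservation laws}, J. Differential Equations, 18 (1975), pp. 218--234.
\bibitem{PSM} B. J. Plohr, S. Schecter, and D. Marchesin, \emph{When do Riemann solutions consist of rarefactions, jumps, and constants?}, arXiv:2605.21881, 2026.
\bibitem{SMP} S. Schecter, D. Marchesin, and B. J. Plohr, \emph{Structurally stable Riemann solutions}, J. Differential Equations, 126 (1996), pp. 303--354.
\bibitem{TB1} H. K. Tan and A. L. Bertozzi, \emph{Generic structural stability for Riemann solutions to $2\times2$ systems of hyperbolic conservation laws}, arXiv:2502.08998, 2025.
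\bibitem{TB2} H. K. Tan and A. L. Bertozzi, \emph{Generic structural stability for Riemann solutions to $n\times n$ systems of hyperbolic conservation laws}, arXiv:2609.28714, 2026.
\bibitem{Wendroff} B. Wendroff, \emph{The Riemann problem for materials with nonconvex equations of state I: Isentropic flow}, J. Math. Anal. Appl., 38 (1972), pp. 454--466.
\end{thebibliography}

\end{document}
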